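# Synaptic shot noise destabilizes the asynchronous state of balanced inhibitory networks at every in-degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sparse inhibitory networks of quadratic integrate-and-fire neurons are described by a mean-field equation with synaptic shot noise. Numerical spectra of this equation, computed over a finite range of in-degrees $K$, indicate that weak excitatory drive destabilizes the asynchronous state at any connectivity. We prove this for all $K\ge1$, and we show more: as the ratio of the drive to the squared coupling tends to zero, the number of unstable oscillatory modes diverges, uniformly in $K$. The proof rests on an exact scalar dispersion relation and identifies two mechanisms. For large pulses, each harmonic of the free firing frequency becomes unstable, with a growth rate that we obtain in closed form at fixed $K$. For neurons held far below threshold, arbitrarily many modes grow on the time scale of the threshold dynamics.

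## I. INTRODUCTION

Neurons interact through discrete pulses. When the pulses are small and frequent, they can be replaced by Gaussian noise. This diffusion approximation (DA) underlies the classical theory of global oscillations in sparse inhibitory networks [1] and its counterpart for quadratic integrate-and-fire (QIF) neurons [2]. It is less appropriate for circuits with few connections, such as the interneuron networks associated with $\gamma$ rhythms [3].

Goldobin, di Volo and Torcini [4], and then Goldobin *et al.* [5], kept the Poissonian input in a complete mean-field (CMF) description. They expanded the density in Fourier modes, truncated the expansion, and located the Hopf line numerically. The line depends on the in-degree $K$ and on the ratio $\mu=i_0/g_0^2$ of the drive to the squared coupling. Its most striking feature is that for $\mu$ below about $3\times10^{-4}$ the asynchronous state is unstable at every $K$ examined, whereas the DA predicts stability at low $K$.

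Ageeva and Goldobin [6] later derived a two-cumulant reduction, which is accurate at considerably stronger drive. To our knowledge, the weak-drive instability has not been derived analytically, even for one value of $K$.

Here we prove that it occurs simultaneously for all $K\ge1$, and that the number of unstable modes is unbounded as $\mu\to0$. We also compute the growth rates at low in-degree.

Several ingredients have precedents. The stationary equation is the Frisch–Lloyd equation of disordered systems [7], and its limit of infinite pulses is the Luttinger–Sy model [8]. The Laplace transform used in Appendix B is standard in that field [9]. Solving backwards from the firing threshold follows Richardson [10]. A scalar spectral condition was used to study Hopf bifurcations of a different neural model in [11].

Section II introduces the model, and Sec. III derives the dispersion relation. Section IV treats the two instability mechanisms and combines them into the main theorem. Section V discusses the results and their limits. Appendices A–D contain the estimates.

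## II. MODEL AND METHODS

### A. The network model

Each neuron obeys $\dot V=V^2+I$, fires at $V=+\infty$ and is reset to $-\infty$. It has $K$ presynaptic partners, each spike of which lowers $V$ by $g$. The balanced scaling is $I=i_0\sqrt K>0$ and $g=g_0/\sqrt K$.

We measure voltages and rates in units of $\sqrt I$. The CMF equation [4,5] for the voltage density is then

$$
\partial_tP+\partial_V[(1+V^2)P]=K\nu(t)\,[P(V+\alpha,t)-P(V,t)],\qquad \nu=\lim_{V\to\pm\infty}V^2P, \tag{1}
$$

where

$$
\alpha=g/\sqrt I,\qquad \mu=i_0/g_0^2=\alpha^{-2}K^{-3/2}.
$$

We take Eq. (1) as the model and allow any real $K\ge1$.

### B. Indicators

For a stationary state with firing rate $\nu$, we define

$$
R=K\nu,\qquad r=R/\alpha,\qquad D=R\alpha^2/2 .
$$

Thus $R$ is the rate of incoming pulses and $D$ is the diffusion coefficient. The mean input current is $1-R\alpha$. When it is negative, we set

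$$
a=\sqrt{R\alpha-1},\qquad B=a^3/D .
$$

Otherwise we set $B=0$. In the DA, $4B/3$ is the barrier that a neuron must cross to fire.

We write $X_t$ for the voltage of one neuron that starts at $-\infty$ and receives pulses at the constant rate $R$. Between spikes its generator is

$$
\mathcal G\varphi(x)=(1+x^2)\varphi'(x)+R[\varphi(x-\alpha)-\varphi(x)] .
$$

The letters $c$ and $C$ denote positive constants that do not depend on $K$ or $\alpha$.

## III. MEAN-FIELD DESCRIPTION

### A. The asynchronous state

Put $V=\cot u$, so that $u\in[0,\pi]$ is the time left before a spike if no pulse arrives. The density $f=(1+V^2)P$ obeys

$$
\partial_tf=\partial_uf+Kf(0,t)\,[k'\,f\circ k-f],\qquad f(0,t)=f(\pi,t)=\nu(t), \tag{2}
$$

where $\cot k(u)=\cot u+\alpha$. The map $k$ is a smooth increasing bijection of $[0,\pi]$, and

$$
k(u)\le u,\qquad k'=\frac{\sin^2k}{\sin^2u},\qquad k(\pi-k(u))=\pi-u . \tag{3}
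$$

For complex $\lambda$, define $p_\lambda$ by

$$
p_\lambda'=(R+\lambda)p_\lambda-Rk'\,p_\lambda\circ k,\qquad p_\lambda(0)=1 . \tag{4}
$$

Since $k(u)\le u$, this is a Volterra problem. Its solution is unique and entire in $\lambda$. With $S_\lambda(u)=\int_0^up_\lambda$, it can be written as

$$
p_\lambda(u)=1+\lambda S_\lambda(u)+R\int_{k(u)}^up_\lambda . \tag{5}
$$

Iterating Eq. (5) shows that $p_\lambda\ge1$ for $\lambda\ge0$, that $p_0(u)\le e^{Ru}$, and that $p_0$ increases with $R$. Moreover, $p_0(\pi)=1$.

The stationary solutions are therefore $f=\nu p_0$, with $1/\nu=S_0(\pi)$ and $K=RS_0(\pi)$. The last expression increases strictly from $0$ to $\infty$ with $R$. Hence the asynchronous state exists and is unique, and

$$
\pi R\le K\le e^{\pi R}-1 . \tag{6}
$$

In particular, $R\ge R_{\min}=(\ln2)/\pi$.

### B. Linear stability of the asynchronous regime

A perturbation $e^{\lambda t}h(u)$ satisfies

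$$
h'=(R+\lambda)h-Rk'\,h\circ k+h(0)\,p_0',\qquad h(\pi)=h(0),\qquad \int_0^\pi h=0 . \tag{7}
$$

If $h(0)=0$, then $h\equiv0$. We therefore set $h(0)=1$ and solve the initial value problem.

By Eq. (5), the function $y=1+\lambda S_\lambda$ obeys $y'=(R+\lambda)y-R\,y\circ k$. By Eq. (3),

$$
\int_0^\pi y(\pi-u)\,k'(u)h(k(u))\,du=\int_0^\pi y(k(\pi-u))\,h(u)\,du .
$$

Multiply Eq. (7) by $y(\pi-u)$ and integrate by parts. The homogeneous terms cancel, leaving

$$
h(\pi)-y(\pi)=\int_0^\pi y(\pi-u)p_0'(u)\,du=1-y(\pi)+\lambda\Delta(\lambda),
$$

where

$$
\Delta(\lambda)=\int_0^\pi p_0(\pi-u)\,p_\lambda(u)\,du . \tag{8}
$$

Direct integration of Eq. (7) also gives $h(\pi)-1=\lambda\int h$. Hence $\int h=\Delta(\lambda)$, including at $\lambda=0$ by continuity.

**The eigenvalues are thus exactly the zeros of the entire function $\Delta$.** We count them with their multiplicity as zeros. Since $\Delta(\lambda)>0$ for real $\lambda\ge0$, unstable eigenvalues occur in non-real conjugate pairs.

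### C. Two forms of the dispersion relation

Let $\Pi_\lambda(V)=p_\lambda(u)/(1+V^2)$. Equation (4) becomes

$$
[(1+V^2)\Pi_\lambda]'=-\lambda\Pi_\lambda+R[\Pi_\lambda(V+\alpha)-\Pi_\lambda(V)] .
$$

The products $Z=\Pi_\lambda(V)\Pi_0(-V)$ and $J=\Pi_\lambda(V)\Pi_0(\alpha-V)$ are $O(V^{-4})$ and satisfy

$$
[(1+V^2)Z]'+(2V+\lambda)Z=R[J(V+\alpha)-J(V)] .
$$

Integrating against $1$ and against $V$ gives

$$
2\int VZ=-\lambda\int Z,\qquad \int(V^2-1+\lambda V)Z=-R\alpha\int J .
$$

Since $\Delta=\int(1+V^2)Z$, we obtain the first form,

$$
\Delta(\lambda)=\Big(2+\frac{\lambda^2}{2}\Big)\int_{\mathbb R}Z\,dV-R\alpha\int_{\mathbb R}J\,dV . \tag{9}
$$

For the second form, let $\operatorname{Re}\lambda>0$ and consider the measure $\lambda\int_0^\infty e^{-\lambda t}\,\mathrm{Law}(X_t)\,dt$. It has unit mass and no atom at the threshold. In the variable $u$, it solves the differential equation in (4) on $(0,\pi)$. It is therefore a multiple of $p_\lambda$, so $S_\lambda(\pi)\ne0$ and its density is $p_\lambda/S_\lambda(\pi)$.

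Define

$$
\varphi(x)=\int_{-x}^\infty\Pi_0,\qquad U(x)=\varphi(x)-\varphi(x-\alpha).
$$

Equation (5) gives $p_0(\pi-u)=1+RU(\cot u)$. Hence

$$
\Delta(\lambda)=\lambda S_\lambda(\pi)\int_0^\infty e^{-\lambda t}Q(t)\,dt,\qquad Q(t)=1+R\,\mathbb E\,U(X_t). \tag{10}
$$

Equation (5) also gives $\mathcal G\varphi=1$. As $\varphi$ drops from $1/\nu$ to $0$ at each spike, the mean interspike interval is $1/\nu$, and $\mathbb E\varphi(X_t)\le t$.

## IV. INSTABILITY OF THE ASYNCHRONOUS STATE

### A. Large pulses

**Proposition 1.** *Fix an integer $n\ge1$. Let $\alpha\to\infty$ with $K\ge1$ and $r$ bounded. There is an eigenvalue $\lambda_n=2in+O(1/\alpha)$ with the following properties.*

*(a) If $K$ stays bounded, then $R=\pi^{-1}\ln(1+K)+o(1)$ and*

$$
\lambda_n=2in+\frac{K}{K+1}\,\frac{2in}{\pi\alpha}\Big(1+\frac{R}{R+2in}\Big)+o(1/\alpha). \tag{11}
$$

*In particular,*

$$
\operatorname{Re}\lambda_n=\frac{K}{K+1}\,\frac{1}{\pi\alpha}\,\frac{4n^2R}{4n^2+R^2}+o(1/\alpha). \tag{12}
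$$

*(b) If $K\to\infty$ and $r\to r_\infty$, then*

$$
\operatorname{Re}\lambda_n=\frac{4n^2}{\pi\alpha R}\,[\gamma(r_\infty)+o(1)], \tag{13}
$$

*where the function $\gamma$, defined in Appendix B, is strictly positive.*

*Proof.* Constants may depend on $n$ and on the bound for $r$. By Eq. (6), $R$ is bounded in case (a) and diverges in case (b). Passing to subsequences, it suffices to treat these two cases. Write

$$
\epsilon=1/\alpha,\qquad p_\lambda(u)=e^{(R+\lambda)u}b_\lambda(u),\qquad \beta_\lambda=b_\lambda(\pi/2),\qquad v_*=\pi-\arctan 2\epsilon .
$$

Note that $k(v)\le k(v_*)=\pi-v_*\le2\epsilon$ for $v\le v_*$.

Let $\Omega=\{\operatorname{Re}\lambda\ge-R/2,\ |\lambda|\le C_1R\}$. We fix $C_1\ge1$ so that $\Omega$ contains the disc $\mathcal D=\{|\lambda-2in|\le R_{\min}/2\}$. Appendix A shows that, on $\Omega$,

$$
|b_\lambda|\le C,\qquad \sup_{u\le v_*}|b_\lambda(u)-1|\le Cr,\qquad \int_0^\pi\sin^2u\,|b_\lambda-\beta_\lambda|\,du\le\frac{C\epsilon^2}{R}. \tag{14}
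$$

It also shows that $|\beta_\lambda|\ge c$ on $\mathcal D$ and on a disc $|\lambda|\le\rho R$, with $\rho>0$ fixed.

The first integral in Eq. (9) is

$$
\int Z=e^{\pi R}\int_0^\pi\sin^2u\;e^{\lambda u}\,b_\lambda(u)\,b_0(\pi-u)\,du .
$$

We evaluate it using (14) and the identity

$$
\lambda\Big(2+\frac{\lambda^2}{2}\Big)\int_0^\pi e^{\lambda u}\sin^2u\,du=e^{\pi\lambda}-1 .
$$

We split the second integral at $V=\alpha/2$. For $V>\alpha/2$ we substitute $V=\cot k(v)$, and for $V<\alpha/2$ we substitute $\alpha-V=\cot k(v)$. Both halves are expressed through

$$
m(\lambda,\lambda')=\frac{R\alpha}{\beta_\lambda\beta_{\lambda'}}\int_0^{v_*}\sin^2k(v)\,e^{(R+\lambda)k(v)-(R+\lambda')v}\,b_\lambda(k(v))\,b_{\lambda'}(\pi-v)\,dv . \tag{15}
$$

On the two discs above, $m$ is analytic and $|m|\le C\epsilon$. With $m_1=m(0,\lambda)$ and $m_2=m(\lambda,0)$, we obtain on $\mathcal D$

$$
\frac{\lambda e^{-\pi R}\Delta(\lambda)}{\beta_0\beta_\lambda}=e^{\pi\lambda}(1-\lambda m_1)-(1+\lambda m_2)+O(\epsilon^2/R). \tag{16}
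$$

Rouché's theorem gives exactly one zero in $\mathcal D$, namely $\lambda_n=2in+O(\epsilon)$. Take logarithms and use $\epsilon^3=r\epsilon^2/R$. This yields

$$
\pi(\lambda_n-2in)=\lambda_n(m_1+m_2)+\tfrac12\lambda_n^2(m_1^2-m_2^2)+O(\epsilon^2/R). \tag{17}
$$

Suppose first that $r\to0$. In Eq. (15), the factors $\beta$, $e^{(R+\lambda)k}$ and $b$ are $1+O(r)$, except for $v\le2\epsilon$. That interval contributes $O(r)$ to $\alpha m$. The factor

$$
\alpha\sin k(v)=[\epsilon^2+(1+\epsilon\cot v)^2]^{-1/2}
$$

is at most $2$, and it tends to $1$ in measure with respect to $Re^{-Rv/2}dv$. Therefore

$$
\alpha\,m(\lambda,\lambda')=\frac{R\,(1-e^{-\pi(R+\lambda')})}{R+\lambda'}+o(1)\qquad(r\to0). \tag{18}
$$

In case (a) we have $r\to0$, and (14) gives $K=RS_0(\pi)=e^{\pi R}-1+o(1)$. Inserting Eq. (18) into Eq. (17) proves Eq. (11).

In case (b), Cauchy's estimates on $|\lambda|\le\rho R$ give

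$$
m_1+m_2=2m(0,0)+\lambda_nm'+O(\epsilon/R^2),\qquad m_1^2-m_2^2=O(\epsilon^2/R),
$$

where $m'=\frac{d}{d\sigma}m(\sigma,\sigma)|_{\sigma=0}=O(\epsilon/R)$. Both $m(0,0)$ and $m'$ are real. The real part of Eq. (17) is then

$$
[\pi-2m(0,0)]\operatorname{Re}\lambda_n=-4n^2m'+o(\epsilon/R).
$$

Appendix B proves that $\alpha Rm'\to-\gamma(r_\infty)<0$, which gives Eq. (13). ∎

### B. High barrier

**Proposition 2.** *The number of eigenvalues with $\operatorname{Re}\lambda>a/2$ tends to infinity as $B\to\infty$, uniformly in the other parameters.*

*Proof.* Put $\Gamma=R\alpha/a^2\ge1$. Appendix C shows that, for $B\ge16$,

$$
Q(t)\le\Gamma\min\{2e^{10at},\ 1+6Bat\}\qquad(t\ge0), \tag{19}
$$

$$
Q(t)\ge\frac{c\,\Gamma}{e^{-2at}+B^{-1/2}}\qquad(1\le at\le B/8). \tag{20}
$$

By Eq. (10), the eigenvalues in the right half-plane are $\lambda=az$, where $z$ is a zero of

$$
G(z)=\Gamma^{-1}\int_0^\infty e^{-zs}Q(s/a)\,ds .
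$$

For large $B$, the bounds (19) and (20) imply

$$
|G|\le26B\ \text{ on }\operatorname{Re}z\ge\tfrac12,\qquad c\le G\le2\ \text{ on }[11,12],\qquad G(1)\ge cB^{1/4}. \tag{21}
$$

For the last bound, integrate over the unit interval ending at $s=\frac14\ln B$.

We now use an argument of Jentzsch–Szegő type. Suppose that, along a sequence with $B\to\infty$, the number of zeros $z_j$ in $\operatorname{Re}z>1/2$ stays bounded. Divide $G$ by the Blaschke product

$$
\mathcal B(z)=\prod_j\frac{z-z_j}{z-1+\bar z_j}.
$$

The quotient has no zeros in this half-plane, and the maximum principle gives $|G|\le|G/\mathcal B|\le26B$.

The harmonic functions $\ln|G/\mathcal B|/\ln B$ are thus at most $1+o(1)$, and at least $-o(1)$ at $z=11$. By Harnack's theorem, a subsequence converges to a harmonic function $w$. We may also assume that each $z_j$ converges, possibly to infinity.

Then $|\mathcal B|$ stays bounded below at all but finitely many points of $[11,12]$, so $w=0$ on that interval. Since $w$ is real analytic, it vanishes on $(1/2,\infty)$. But (21) gives $w(1)\ge1/4$, a contradiction. ∎

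### C. Instability at every in-degree

**Theorem.** *For every integer $L\ge1$ there is $\mu_L>0$ with the following property. For all $K\ge1$ and all $i_0/g_0^2<\mu_L$, the asynchronous state of Eq. (1) has at least $L$ conjugate pairs of eigenvalues with positive real part.*

*Proof.* Otherwise there is a sequence of parameters with $\mu\to0$ and fewer than $L$ unstable pairs. By Proposition 2, $B\le B_0$ along this sequence. If $R\alpha\ge2$, then $a^2\ge R\alpha/2$ and $B\ge\sqrt{r/2}$. Hence

$$
R\alpha\le\max\{2,\ 2B_0^2\alpha^2\}. \tag{22}
$$

If $\alpha\to\infty$ along a subsequence, Eq. (22) shows that $r$ is bounded. Along a further subsequence, case (a) or (b) of Proposition 1 applies and makes $\lambda_1,\dots,\lambda_L$ unstable. This is a contradiction, so $\alpha$ and $R\alpha$ are bounded.

Since $1/\mu=\alpha^2K^{3/2}$ diverges, $K\to\infty$. Then $R\to\infty$ by Eq. (6), and so $r\to\infty$. We show that this is also impossible.

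Measure voltages and rates in units of $D^{1/3}$. The pulse size becomes $\tilde\alpha=(2/r)^{1/3}\to0$, and the mean current is at least $-a_0^2$, where $a_0=B_0^{1/3}$. Define $\Phi$ by

$$
\Phi'(x)=\int_0^\infty\exp\!\Big[a_0^2t-\frac{t^3}{12}-t\Big(x-\frac t2\Big)^2\Big]dt .
$$

This function is positive and integrable over $\mathbb R$. Differentiation under the integral shows that $\Phi'''$ is bounded and that $\Phi''+(x^2-a_0^2)\Phi'=1$.

By Taylor's formula, the rescaled generator applied to $\Phi$ is at least $1-\tilde\alpha\|\Phi'''\|_\infty/3$, which eventually exceeds $1/2$. Dynkin's formula then bounds the rescaled mean interspike interval by $2\int\Phi'$.

In the original units, $1/\nu\le CD^{-1/3}$. Hence $K=R/\nu\le Cr^{2/3}$, and

$$
1/\mu=\alpha^2K^{3/2}\le CR\alpha .
$$

The right-hand side is bounded, which contradicts $\mu\to0$. ∎

The theorem has two consequences.

First, *the instability is nonlinear.* On continuous periodic densities, Eq. (2) is a translation plus a bounded quadratic term, so its time-one map is smooth near the asynchronous state. For $\mu<\mu_1$, the derivative of this map on zero-mass perturbations has spectral radius greater than one. A fixed point of a $C^2$ map with this property is Lyapunov unstable [12, Theorem 5.1.5]. The instability therefore holds in the supremum norm.

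Second, *at each $K\ge1$, purely imaginary pairs of eigenvalues occur at infinitely many values of $\mu$, accumulating at zero.* Indeed, Appendix D shows that the eigenvalues with $\operatorname{Re}\lambda\ge0$ stay bounded on compact parameter sets. The number of unstable eigenvalues is therefore finite, and it can change only when a zero of $\Delta$ reaches the imaginary axis. This never happens at $\lambda=0$, and the number diverges as $\mu\to0$.

## V. SUMMARY AND DISCUSSION

We have reduced the CMF stability problem to the zeros of the single function (8), with no truncation. From it we proved that weak drive destabilizes the asynchronous state at all in-degrees at once, as the numerical phase diagram of Refs. [4,5] suggested. The number of unstable modes grows without bound, so no reduction with a fixed number of variables can reproduce the unstable spectrum as $\mu\to0$.

Equation (16) makes the "cluster activation" picture of Ref. [5] quantitative. For infinite pulses it reduces to $e^{\pi\lambda}=1$, so every harmonic of the free frequency $\sqrt I/\pi$ is neutral. This accounts for the many almost undamped modes found there at $K=10$. It also shows that complete resetting by a pulse gives no exponential growth. Growth comes from the first correction in $1/\alpha$. At fixed $K$ and $\mu\to0$, in the original units,

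$$
\operatorname{Re}\lambda_n\simeq\frac{i_0}{\pi g_0}\,\frac{K^2}{K+1}\,\frac{4n^2R}{4n^2+R^2},\qquad R=\frac{\ln(1+K)}{\pi}.
$$

The results concern the mean-field equation, not finite networks. The thresholds $\mu_L$ come from a compactness argument, so we do not obtain their numerical values. We have not constructed the periodic solutions reached after the instability. The re-entrant stable window at intermediate $\mu$ also remains a numerical finding.

## APPENDIX A: ENVELOPE ESTIMATES

Equation (4) gives

$$
b_\lambda'=-Rk'e^{-(R+\lambda)(u-k)}\,b_\lambda\circ k,\qquad b_\lambda(0)=1 .
$$

On $\Omega$, the modulus of the coefficient is at most $Rk'e^{-R(u-k)/2}$. Its integral over $[0,v_*]$ is at most $Rk(v_*)\le2r$. On $[v_*,\pi]$, put $w=k(u)$ and use $u-w\ge(\pi-2\epsilon-w)_+$. The integral there is at most $2r+2$.

Gronwall's inequality now gives the first two bounds in (14), together with $\int|b_\lambda'|\le C$.

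For $u\le v_*$, Eq. (3) gives $|b_\lambda'|\le CR\epsilon^2e^{-Ru/2}/\sin^2u$. For $u\ge v_*$, we have $\sin u\le2\epsilon$. By Fubini's theorem on each side of $\pi/2$,

$$
\int_0^\pi\sin^2u\,|b_\lambda-\beta_\lambda|\le C\int_0^\pi\sin^3u\,|b_\lambda'|\le C\Big(\frac{\epsilon^2}{R}+\epsilon^3\Big)\le\frac{C\epsilon^2}{R}.
$$

For $\epsilon\le u\le\pi/2$ we have $k(u)\le\epsilon$, so Eq. (5) gives $p_0(u)\ge1+R\int_\epsilon^up_0$. Hence $\beta_0\ge e^{-r}$.

Since $\beta_\lambda$ is bounded and analytic for $|\lambda|\le R/2$, it satisfies $|\beta_\lambda|\ge c$ on some disc $|\lambda|\le\rho R$. If $R\to\infty$, this disc eventually contains $\mathcal D$. If $R$ is bounded, then $r\to0$ and $\beta_\lambda\to1$ on all of $\Omega$.

## APPENDIX B: POSITIVITY OF THE GROWTH RATE

For $z\ge0$, let $\chi$ solve

$$
\chi''=r_\infty\,\frac{1+z-e^{-s}}{s}\,\chi,\qquad\chi(0)=0,\quad\chi'(0)=1, \tag{B1}
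$$

and define

$$
M(z)=\int_0^\infty e^{-s}\int_s^\infty\frac{\chi(s)^2}{\chi(s')^2}\,ds'\,ds,\qquad \gamma(r_\infty)=M(0^+)-M'(0^+).
$$

By Sturm comparison, $\chi'/\chi$ is nondecreasing in $z$. Thus $M$ is positive and nonincreasing.

We claim that, in case (b) and for $0<z<\rho$,

$$
\alpha\,m(Rz,Rz)\to\frac{M(z)}{1+z}. \tag{B2}
$$

The left-hand side is bounded and analytic on $|z|<\rho$. By Vitali's theorem, the limit extends analytically through $z=0$ and the derivatives converge. Hence $\alpha Rm'\to-\gamma$, with $\gamma\ge M(0^+)>0$.

If $r_\infty=0$, then $\chi=s$ and $M=1$, and (B2) follows from Eq. (18). Suppose $r_\infty>0$. Put $\sigma=Rz$, and let $\tau$ be an independent exponential time of rate $\sigma$. By Sec. III C, $X_\tau$ has density $\Pi_\sigma/S_\sigma(\pi)$. Equation (15) becomes

$$
\alpha\,m(\sigma,\sigma)=\frac{RS_\sigma(\pi)}{\beta_\sigma^2\,e^{\pi(R+\sigma)}}\;\mathbb E\big[\alpha^2\Pi_\sigma(\alpha-X_\tau);\ X_\tau<\alpha/2\big]. \tag{B3}
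$$

**The prefactor.** With $y=1+\sigma S_\sigma$, differentiation shows that

$$
y(\pi-u)\,p_\sigma(u)-R\int_{k(u)}^uy(k(\pi-w))\,p_\sigma(w)\,dw
$$

is independent of $u$. At $u=0$ it equals $y(\pi)$.

At $u=\pi/2$, both factors in the integrand are $O(e^{\pi(R+\sigma)/2})$. For $w\ge2\epsilon$ the first factor is bounded, and for $w\le2\epsilon$ the second is. The integral term is therefore $O(e^{\pi(R+\sigma)/2})$.

Equation (5) gives $y(\pi/2)=\frac{z}{1+z}\,p_\sigma(\pi/2)+O(1)$. Consequently,

$$
1+\sigma S_\sigma(\pi)=\frac{z}{1+z}\,\beta_\sigma^2\,e^{\pi(R+\sigma)}\,[1+o(1)],
$$

and the prefactor in (B3) tends to $1/(1+z)$.

**The expectation.** The function $\tilde\Pi(x)=\alpha^2\Pi_\sigma(\alpha x)$ solves

$$
(x^2+\epsilon^2)\tilde\Pi(x)=1+rz\int_x^\infty\tilde\Pi+r\int_x^{x+1}\tilde\Pi .
$$

On $x\ge1/2$, this is a Volterra equation for $x^2\tilde\Pi$ with an integrable kernel. Its solution therefore converges uniformly to the unique bounded solution for $\epsilon=0$ and $r=r_\infty$. Since $\chi=O(e^{C\sqrt s})$, substitution of (B1) identifies the limit of $\tilde\Pi$ as $\int_0^\infty e^{-sx}\chi(s)\,ds$.

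After rescaling time by $\alpha$, the process $\epsilon X$ has drift $x^2+\epsilon^2$ and unit downward jumps at rate $r$. The time $\tau$ then has rate $rz$. By continuous dependence between jumps, $\epsilon X_\tau$ converges in law to the corresponding variable $\xi<0$ for $\epsilon=0$ and $r=r_\infty$.

Dynkin's formula for $\phi(s)=\mathbb Ee^{s\xi}$ gives

$$
r_\infty z\,\phi=s\phi''+r_\infty(e^{-s}-1)\phi ,
$$

which is the differential equation (B1). As $\phi$ is bounded and $\phi(0^+)=1$, we have $\phi=\chi\int_s^\infty\chi^{-2}$. The expectation in (B3) thus tends to $\int_0^\infty e^{-s}\chi\phi\,ds=M(z)$. This proves (B2).

## APPENDIX C: BOUNDS FOR A HIGH BARRIER

Write $\Pi=\Pi_0$ and $\delta=\sqrt{D/a}=a/\sqrt B$. For $B\ge16$ we have $\alpha=2a/(\Gamma B)\le\delta\le a$. Equation (5) reads

$$
(1+V^2)\Pi(V)=1+R\int_V^{V+\alpha}\Pi . \tag{C1}
$$

### 1. The stationary density

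We use the following comparison principle. If a bounded continuous function $\psi$ satisfies $(1+V^2)\psi\ge R\int_V^{V+\alpha}\psi$ on $[V_0,\infty)$, then $\psi\ge0$ there. Indeed, its negative part vanishes for large $V$ by taking a supremum, and then down to $V_0$ by Gronwall's inequality.

Differentiating (C1) and applying the principle to $-\Pi'$ shows that $\Pi$ is nonincreasing on $[0,\infty)$. For $V>a$ we then have

$$
\underline\Pi(V):=\frac1{2[(V+\delta)^2-a^2]}\le\Pi(V)\le\frac1{V^2-a^2}. \tag{C2}
$$

The upper bound follows from (C1) and monotonicity. The lower bound follows from the comparison principle, because $\underline\Pi$ is convex and

$$
(1+V^2)\underline\Pi-R\int_V^{V+\alpha}\underline\Pi\le(V^2-a^2)\underline\Pi+D|\underline\Pi'|\le\frac12+\frac{D}{4a\delta^2}<1 .
$$

### 2. The linear upper bound

Let $\Sigma(V)=\int_V^\infty\Pi$. By (C2), $1/\Sigma(V)\le2|V|+4a$. The ratio $\Pi/\Sigma$ vanishes at both infinities, so it attains a maximum $H$ at some point $V_*$. With $\zeta=\alpha H$,

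$$
U(x)\le(1-e^{-\zeta})\,\varphi(x).
$$

If $H\le1/a$, then $1-e^{-\zeta}\le\alpha/a\le12/\Gamma$.

If $H>1/a$, Eq. (C1) at $V_*$ gives

$$
(1+V_*^2)H\le2|V_*|+4a+R(1-e^{-\zeta}).
$$

Use $V_*^2H-2|V_*|\ge-1/H$ and $1=R\alpha-a^2$. We obtain

$$
R(\zeta-1+e^{-\zeta})\le a^2H+5a\le6a^2\zeta/\alpha .
$$

Since $\zeta-1+e^{-\zeta}\ge\zeta(1-e^{-\zeta})/2$, we again have $1-e^{-\zeta}\le12/\Gamma$.

As $\mathbb E\varphi(X_t)\le t$, it follows that $Q\le1+12Rt/\Gamma=1+6\Gamma Bat$.

### 3. The exponential upper bound

From $\mathcal G\varphi=1$ we find

$$
\mathcal GU(x)=\alpha(\alpha-2x)\,\Pi(\alpha-x).
$$

We bound this in three ranges.

- For $x\ge\alpha/2$, it is nonpositive.
- For $-2a\le x<\alpha/2$, monotonicity gives $\alpha\Pi(\alpha-x)\le2U(x)$, so $\mathcal GU\le10aU$.
- For $x<-2a$, Eq. (C2) gives $\mathcal GU\le2\alpha/a$.

Since $U(\pm\infty)=0$, spikes do not change $U$. Thus $W=\mathbb EU(X_t)$ satisfies $W'\le10aW+2\alpha/a$ and $W(0)=0$. This gives $Q\le2\Gamma e^{10at}$ and completes the proof of (19).

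### 4. The lower bound

Let $x(t)=-a\coth at$ and $Y_t=X_t-x(t)$, so that $Y_{0^+}=0$. Let $\theta$ be the first time at which $Y=a$. Before $\theta$ we have $X_t<0$, so no spike occurs. The drift of $Y^2$, including the jumps, is

$$
(4x+2Y)Y^2+2D\le-2aY^2+2D .
$$

Optional stopping, applied to $Y^2$ and to $e^{2at}Y^2$, gives

$$
\mathbb P(\theta\le t)\le2at/B,\qquad \mathbb E[Y_t^2;\ \theta>t]\le\delta^2 .
$$

For $at\le B/8$, the event $\{\theta>t,\ |Y_t|\le2\delta\}$ therefore has probability at least $1/2$. On this event, monotonicity and (C2) give

$$
U(X_t)\ge\alpha\,\Pi(|x|+3\delta)\ge\frac{\alpha}{2[(|x|+4\delta)^2-a^2]} .
$$

For $at\ge1$ we have $|x|-a\le3ae^{-2at}$, and (20) follows.

## APPENDIX D: LARGE EIGENVALUES

Let $(R,\alpha)$ range over a compact subset of $(0,\infty)^2$, and let $\operatorname{Re}\lambda\ge0$. By the equation in Appendix A, the functions $b_\lambda$ are uniformly bounded and uniformly Lipschitz. Put $\Theta(u)=b_\lambda(u)b_0(\pi-u)$. Integrating Eq. (8) by parts gives

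$$
\lambda e^{-\pi(R+\lambda)}\Delta(\lambda)=b_\lambda(\pi)-e^{-\pi(R+\lambda)}-\int_0^\pi e^{-\lambda(\pi-u)}\Theta'(u)\,du .
$$

Both $b_\lambda(\pi)-1$ and the last integral are sums of integrals of $e^{-\lambda\omega(u)}$ against uniformly bounded, equicontinuous amplitudes. The phases $\omega$ are $u-k(u)$, $\pi-k(u)$ and $\pi-u$. Each is nonnegative and has finitely many stationary points.

By the Riemann–Lebesgue lemma, these integrals vanish uniformly as $|\lambda|\to\infty$. Since $|1-e^{-\pi(R+\lambda)}|\ge1-e^{-\pi R}$, the function $\Delta$ has no large zeros in the closed right half-plane.
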